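\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\proofstart}{\noindent{\sc Proof}\ }
\newcommand{\proofend}{\hfill$\Box$\medskip}

\title{The selection rules that preserve normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection by a finite automaton preserves Borel normality, and so does
selection along a fixed set of positions of zero entropy. Kamae and
Weiss asked how complex a selection rule must be before preservation
fails. We determine the largest class of rules which preserves
normality and is closed under adding a finite control. It consists of
the rules whose decisions, along every normal sequence, can be forecast
from the recent letters and decisions. For a single rule the answer is
negative: the preserving rules form a complete coanalytic set, so that
no Borel criterion describes them, and the problem is
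$\Pi^1_1$-complete already for context-free rules.
\end{abstract}

\section{Introduction}

Let $x=x_1x_2\dots$ be a sequence over an alphabet $A$ of $q$ letters,
and write $x_i^j=(x_i,\dots,x_j)$. The sequence is {\em normal} if
every word of length $\ell$ occurs in it with limiting frequency
$q^{-\ell}$. An observer who reads $x$ and must accept or refuse each
letter before seeing it is described by a {\em selection rule}, that
is, by a set of words $S\subseteq A^*$. The decisions are
\[
\theta_n=1_{[x_1^{n-1}\in S]},
\]
and the selected sequence consists of the letters $x_n$ with
$\theta_n=1$. Von Mises based his notion of randomness on invariance
under such selections, and one would like to know how much of this
invariance follows from normality alone. As in Kamae and Weiss
\cite{KW}, we say that $S$ {\em preserves normality} if the selected
sequence is normal whenever $x$ is normal and
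\begin{equation}\label{dens}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\theta_n>0 .
\end{equation}

For rules which look only at the index $n$ the matter is settled. Wall
\cite{Wall} treated arithmetic progressions. Weiss \cite{Weiss} and
Kamae \cite{Kamae} proved that a fixed sequence $\theta$ satisfying
(\ref{dens}) preserves normality if and only if it is {\em completely
deterministic}, meaning that every stationary process obtained as a
limit of its word frequencies has entropy zero.

For rules which look at the letters, the literature offers sufficient
conditions and counterexamples. Agafonov \cite{Ag} proved that regular
languages preserve normality. Call two words $u,u'$ equivalent if
$\{w:uw\in S\}=\{w:u'w\in S\}$. Kamae and Weiss \cite{KW} showed that
it is enough for $S$ itself to consist of finitely many equivalence
classes, and Wang and Kamae \cite{WK} gave further sufficient
conditions. In the other direction, Merkle and Reimann \cite{MR}
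found a deterministic one-counter language and a linear language which
select a constant sequence from a normal one, when (\ref{dens}) is not
imposed. They were responding to the question, raised by Kamae and
Weiss and others, of how complex a rule has to be in order to destroy
normality. To our knowledge no necessary and sufficient condition has
been available for general rules.

The question has two forms.

\medskip
\noindent{\bf The class problem.} Determine the classes of languages
for which the theorem of Agafonov holds, in the sense that every member
of the class preserves normality.

\medskip
\noindent{\bf The single rule problem.} Find a criterion, comparable to
that of Weiss and Kamae, which tells whether a given rule preserves
normality.

\medskip
In the first problem some closure property must be assumed, since
otherwise a class could have just one member. We assume only that a
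finite control may be added to a rule. Let $B$ be a finite alphabet,
and let a finite automaton with states $s_n$ read a sequence of pairs
$(x_n,y_n)\in A\times B$, together with the decisions $\theta_n$ which
$S$ makes on $x$. It makes decisions of its own:
\begin{equation}\label{ext}
\theta'_n=g(s_n,\theta_n),\qquad s_{n+1}=\delta(s_n,x_n,y_n,\theta_n),
\end{equation}
where $s_1$, $g$ and $\delta$ are fixed. This defines a selection rule
over $A\times B$, which we call a {\em finite-state extension} of $S$.
When $B$ has one letter we identify $A\times B$ with $A$, so $S$ is an
extension of itself. The regular languages, the languages of
deterministic real-time counter automata or pushdown automata, and the
polynomial time languages are all closed under finite-state extension.

Now let
\[
e_k(N)=\min_f\frac1N\,\#\{k<n\le N:\
\theta_n\ne f(x_{n-k}^{n-1},\theta_{n-k}^{n-1})\},
\]
the minimum being over all functions $f$. We call $S$ {\em locally
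predictable} if
\begin{equation}\label{lp}
\lim_{k\to\infty}\limsup_{N\to\infty}e_k(N)=0
\quad\mbox{for every normal $x$.}
\end{equation}
For a fixed sequence $\theta$, with no $x$ present, such error rates
were used by Rauzy \cite{Rauzy} to describe complete determinism.

Section \ref{secclass} solves the class problem. A class closed under
finite-state extension preserves normality if and only if all its
members are locally predictable. No assumption is made on the way the
rules are computed. The condition is met by the rules of Agafonov, of
Weiss and of \cite{KW}, and by deterministic real-time automata with
any number of counters. It can fail with one stack.

Section \ref{secsingle} gives a negative solution of the single rule
problem. Complete determinism is a Borel property of $\theta$, as is
any property built from finite counts by countably many limits and
logical operations. We show that the set of normality preserving rules
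is not Borel, and not even analytic. The same holds for the locally
predictable rules, so the quantifier over $x$ in (\ref{lp}) cannot be
removed. For rules given by context-free grammars we show that
preservation of normality is $\Pi^1_1$-complete.

\section{Classes of rules which preserve normality}\label{secclass}

Let $z$ be a sequence over a finite alphabet. A stationary process
$\{Z_n\}_{-\infty}^{\infty}$ is a {\em limit process} of $z$ along
$N_1<N_2<\dots$ if, for every word $w$, the frequency of $w$ in
$z_1^{N_i}$ tends to $P(Z_1^{|w|}=w)$. Every increasing sequence of
integers has a subsequence along which a limit process exists. In
particular, further finite-valued coordinates can be adjoined to a
limit process by passing to a subsequence. A relation between finitely
many consecutive terms which holds in $z$ from some point on holds
almost surely in $Z$. Limit processes need not be ergodic.

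Condition (\ref{lp}) can be restated as follows.
\begin{equation}\label{lp2}
\parbox{0.84\textwidth}{For every normal $x$ and every limit process
$(X,\Theta)$ of $(x,\theta)$, the variable $\Theta_0$ is almost surely
a function of $(X_{-\infty}^{-1},\Theta_{-\infty}^{-1})$.}
\end{equation}
Indeed, for fixed $x$ the laws $\mu$ of these limit processes form a
compact set. Let $\bar e_k(\mu)$ be the least probability of error in
guessing $\Theta_0$ from $(X_{-k}^{-1},\Theta_{-k}^{-1})$. This is a
continuous function of $\mu$, and its maximum over the compact set is
$\limsup_N e_k(N)$. It is nonincreasing in $k$, and it tends to zero
exactly when $\Theta_0$ is a function of the past. Dini's theorem now
gives the equivalence.

Suppose that $x$ is normal, that $v$ is any finite-valued sequence, and
that $(X,V)$ is a limit process of $(x,v)$. Then $X$ is i.i.d.\ and
uniform. With $h$ denoting entropy rate, the chain rule gives
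\begin{equation}\label{chain}
\begin{split}
H(V_0\mid X_{-\infty}^{-1},V_{-\infty}^{-1})
={}&\bigl[\,h(X,V)-\log q\,\bigr]\\
&+\bigl[\,\log q-H(X_0\mid X_{-\infty}^{-1},V_{-\infty}^{0})\,\bigr].
\end{split}
\end{equation}
Both brackets are nonnegative. The second vanishes if and only if $X_0$
is independent of $(X_{-\infty}^{-1},V_{-\infty}^{0})$.

\begin{theorem}\label{Th1}
A selection rule is locally predictable if and only if all its
finite-state extensions preserve normality. Consequently, the locally
predictable rules form the largest class which is closed under
finite-state extension and whose members all preserve normality.
\end{theorem}

\proofstart
An extension of an extension of $S$ is an extension of $S$, so the
second statement follows from the first. Both directions of the first
rest on (\ref{chain}). When the two brackets vanish the selected
letters are fair, and each bracket, when positive, leads to an
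extension which fails.

\medskip
{\em Sufficiency.} Let $S$ be locally predictable and consider the
extension (\ref{ext}). Let $z=(x,y)$ be normal over $A\times B$, an
alphabet of $r$ letters, and suppose that $\theta'$ satisfies
(\ref{dens}). Then $x$ is normal over $A$. Put $v_n=(s_n,\theta_n)$ and
let $(Z,V)$ be a limit process of $(z,v)$ along $\{N_i\}$. The first
coordinate of $V_0$ is a function of $(Z_{-1},V_{-1})$, and the second
is a function of the past by (\ref{lp2}). By (\ref{chain}), applied to
$(Z,V)$, each $Z_n$ is independent of
${\cal G}_n=\sigma(Z_{-\infty}^{n-1},V_{-\infty}^{n})$.

Put $\Theta'_n=g(V_n)$ and $\rho=P(\Theta'_0=1)$. By (\ref{dens}),
$\rho>0$. On the event $\{\Theta'_0=1\}$ let $0=\tau_1<\tau_2<\dots$ be
the times $n\ge0$ with $\Theta'_n=1$. By Poincar\'e recurrence they are
almost surely finite. For a word $w=w_1\dots w_\ell$ let
\[
F_w=\{\Theta'_0=1,\ Z_{\tau_1}=w_1,\dots,Z_{\tau_\ell}=w_\ell\}.
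\]
The event $F_{w_1\dots w_{\ell-1}}\cap\{\tau_\ell=n\}$ belongs to
${\cal G}_n$. Summing over $n$ and using induction on $\ell$, we get
$P(F_w)=\rho r^{-\ell}$.

Let $\nu_w(N)$ be the number of selected positions $n\le N$ at which an
occurrence of $w$ in the selected sequence begins. Since $F_w$ is a
countable disjoint union of cylinder events,
\[
\liminf_{i\to\infty}\nu_w(N_i)/N_i\ge\rho r^{-\ell}.
\]
The sum of $\nu_w(N_i)/N_i$ over the $r^\ell$ words of length $\ell$
tends to $\rho$. Hence each term tends to $\rho r^{-\ell}$, and the
frequency of $w$ in the selected sequence tends to $r^{-\ell}$ along
$\{N_i\}$. Every increasing sequence of integers has a subsequence to
which this applies, so the selected sequence is normal.

\medskip
{\em Necessity.} Suppose that all finite-state extensions of $S$
preserve normality. We first dispose of the density condition. We claim
that for every extension, every normal $z$ over $A\times B$, and every
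function $\varphi$ on $A\times B$ whose values sum to zero,
\begin{equation}\label{fair}
\sum_{n=1}^N\theta'_n\,\varphi(z_n)=o(N).
\end{equation}
Let $\theta^{(1)}_n$ equal $1$ for odd $n$ and $\theta'_n$ for even
$n$, and define $\theta^{(2)}_n$ with the parities exchanged. These are
the decisions of two extensions of $S$, and both satisfy (\ref{dens}).
So both select normal sequences, and (\ref{fair}) holds for them. Since
$\theta'_n=\theta^{(1)}_n+\theta^{(2)}_n-1$ and $z$ is normal, the
claim follows.

Now let $x$ be normal and let $(X,\Theta)$ be a limit process of
$(x,\theta)$ along $\{N_i\}$. We show that both brackets in
(\ref{chain}) vanish for $V=\Theta$, which gives (\ref{lp2}).

Suppose the second bracket is positive. Then there are an integer $k$,
a letter $a$, and an event $C$ specifying the value of
$(X_{-k}^{-1},\Theta_{-k}^{0})$, such that $P(C,X_0=a)\ne P(C)/q$. The
rule which selects $x_n$ exactly when
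$(x_{n-k}^{n-1},\theta_{n-k}^{n})$ has this value is an extension of
$S$. It violates (\ref{fair}) along $\{N_i\}$ for
$\varphi=1_{\{a\}}-1/q$.

Suppose next that the first bracket equals $\eta>0$. Clearly
$\eta\le\log2$, so $\eta$ is the entropy of a coin with some bias
$\epsilon\in(0,1/2]$. We will construct $y$ over $B=\{-1,1\}$ such that
\begin{equation}\label{goal}
(x,y)\ \mbox{is normal}\qquad\mbox{and}\qquad
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\theta_ny_n\ge\frac\epsilon5 .
\end{equation}
This contradicts (\ref{fair}) for $\theta'=\theta$ and
$\varphi(a,b)=b$. The sequence $y$ will record the errors of a simple
forecaster of $\theta$.

Fix $k\ge1$ and $t\ge k$, and suppose that $y_1^t$ is given. We define
a continuation, which we call procedure $(k,t)$. The {\em context} at a
time $n>t$ is
\[
\gamma_n=(x_{n-k}^{n+k},\,y_{n-k}^{n-1}).
\]
It has $K_k=q^{2k+1}2^k$ possible values. The forecast $p_n$ is the
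value of $\theta$ at the latest time in the interval $(t,n)$ which had
the same context, and $p_n=0$ if there is no such time. Call $n$ a
{\em miss} if $\theta_n\ne p_n$, and a {\em hit} otherwise. At a miss
put
\[
y_n=\theta_n-p_n .
\]
At the hits having a given context and a given value of $\theta_n$, let
$y_n$ take the values $1,-1,1,-1,\dots$ in turn.

The misses having a given context also receive the values
$1,-1,1,-1,\dots$ in turn, and they receive $1$ exactly when
$\theta_n=1$. Thus the times with a given context split into three
classes, on each of which $y$ alternates starting from $1$. It follows
that for all $N>t$ and every context $\gamma$,
\begin{equation}\label{bal}
\Bigl|\sum_{t<n\le N,\ \gamma_n=\gamma}y_n\Bigr|\le3,
\end{equation}
and that
\begin{equation}\label{gain}
\sum_{t<n\le N}\theta_ny_n\ge\frac12\sum_{t<n\le N}d_n ,
\end{equation}
where $d_n$ is the indicator of a miss.

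We next show that misses are frequent. Run the procedure forever. Its
memory $m_n$ consists of $y_{n-k}^{n-1}$ and three bits for each
context, so it takes finitely many values. The pair
$(m_n,x_{n-k}^{n+k})$ determines $p_n$, and together with $d_n$ it
determines $\theta_n$ and $m_{n+1}$. Define $m_n$ and $d_n$ arbitrarily
for $n\le t$, and let $(X,\Theta,M,D)$ be a limit process of
$(x,\theta,m,d)$ along a subsequence of $\{N_i\}$. Then $\Theta_1^n$ is
a function of $(X_{1-k}^{n+k},M_1,D_1^n)$, whence
\[
H(X_1^n,\Theta_1^n)\le(n+2k)\log q+H(M_1)+nH(D_0).
\]
Dividing by $n$ and letting $n\to\infty$ gives $H(D_0)\ge\eta$, and so
$P(D_0=1)\ge\epsilon$. By (\ref{gain}) there are arbitrarily large $N$
with
\begin{equation}\label{gain2}
\sum_{n=1}^N\theta_ny_n\ge\frac{\epsilon N}4-t\ge\frac{\epsilon N}5 .
\end{equation}
Here $\epsilon$ does not depend on $k$, $t$ or $y_1^t$.

Now put $t_1=K_1$ and $y_n=1$ for $n\le t_1$. For $k=1,2,\dots$ use
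procedure $(k,t_k)$ on the interval $(t_k,t_{k+1}]$, where
$t_{k+1}>t_k$ is chosen so that (\ref{gain2}) holds for $N=t_{k+1}$ and
\[
t_{k+1}\ge(k+1)(K_1+\dots+K_{k+1}).
\]
This gives the second half of (\ref{goal}).

For the first half, fix a word $w\in A^\ell$ and a nonempty set
$I\subseteq\{1,\dots,\ell\}$ with largest element $j$, and consider
\begin{equation}\label{char}
\sum_{n=j}^{N}1_{[x_{n-j+1}^{n-j+\ell}=w]}\prod_{i\in I}y_{n-j+i}.
\end{equation}
If $t_k<n\le t_{k+1}$ and $k\ge\ell$, the $n$th term is $y_n$ times a
function of $\gamma_n$ which is bounded by $1$ in absolute value. Let
$t_L<N\le t_{L+1}$ with $L\ge\ell$. By (\ref{bal}) the sum
(\ref{char}) has absolute value at most
\[
t_\ell+3(K_\ell+\dots+K_L)\le t_\ell+3N/L=o(N).
\]
Now expand the indicator of a word of $y$ by means of
$1_{[y_n=b]}=(1+by_n)/2$. All nonconstant terms lead to sums of the
form (\ref{char}). As $x$ is normal, the constant term shows that every
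word of length $\ell$ over $A\times B$ has frequency $(2q)^{-\ell}$ in
$(x,y)$. This proves (\ref{goal}), and with it the theorem.
\proofend

\noindent{\bf Remark 1.} If $A$ has one letter, a rule is a fixed set
of positions, and (\ref{goal}) yields the necessity half of the theorem
of Kamae \cite{Kamae}. The additional requirement in general is that
$y$ be normal jointly with the given $x$. Forecasting from the latest
occurrence of a context appears in Ehrenfeucht and Mycielski \cite{EM},
balancing by alternation goes back to Ville \cite{Ville}, and entropy
bounds for finite-state forecasters are due to Feder, Merhav and Gutman
\cite{FMG}.

\medskip
The criterion is easy to verify in concrete cases. A deterministic
{\em real-time counter automaton} has a finite control and finitely
many counters. Its {\em display} at time $n$ consists of the control
state and the list of those counters which are zero. The decision
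$\theta_n$ is a function of the display. The display and $x_n$
determine the next control state and an increment $-1$, $0$ or $1$ for
each counter. We say that the automaton {\em consults} a rule $S_0$ if
the $n$th decision of $S_0$ is also part of the display.

\begin{theorem}\label{Th2}
The following rules are locally predictable, and hence preserve
normality:
\begin{itemize}
\item[(i)] rules given by a fixed completely deterministic sequence
$\theta$;
\item[(ii)] rules $S$ which consist of finitely many equivalence
classes, among them the regular languages;
\item[(iii)] rules given by a deterministic real-time counter
automaton, which may consult any locally predictable rule.
\end{itemize}
\end{theorem}

\proofstart
In case (i), $H(\Theta_0\mid\Theta_{-\infty}^{-1})=0$, and (\ref{lp2})
holds. In the other cases it suffices to find, for each normal $x$, a
finite-valued sequence $v$ such that $\theta_n$ is a function of $v_n$
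and the left side of (\ref{chain}) is zero for every limit process of
$(x,v)$. For then both brackets vanish for $V$, and therefore also for
$\Theta$.

In case (ii), let $v_n$ be the equivalence class of $x_1^{n-1}$ if this
word is in $S$, and a blank otherwise. The class of $uw$ is determined
by $w$ and the class of $u$. So if $V_{-j}$ is not blank for some
$j\ge1$, then $V_0$ is a function of $V_{-j}$ and $X_{-j}^{-1}$. On the
event that all $V_{-j}$ are blank, $V_0$ is almost surely blank, by
Poincar\'e recurrence.

In case (iii), let $v_n$ be the display. The control state at time $0$
is a function of $(X_{-1},V_{-1})$, and the decision of the consulted
rule is a function of the past by (\ref{lp2}). Consider one counter. If
it is shown as zero at a time $-j<0$, then it is shown as zero at time
$0$ exactly when the increments in between sum to zero, and these
increments are functions of $(X_{-j}^{-1},V_{-j}^{-1})$. On the event
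that it is never shown as zero before time $0$, it is almost surely not
shown as zero at time $0$, again by Poincar\'e recurrence.
\proofend

\noindent{\bf Remark 2.} Preservation in cases (i) and (ii) is the
content of \cite{Weiss}, \cite{Ag} and \cite{KW}. By (iii), a
deterministic real-time counter automaton can produce the effect found
in \cite{MR} only by selecting with lower density zero. For related
results on the inability of counters to improve compression or
prediction, see Becher, Carton and Heiber \cite{BCH1} and Cifuentes,
Figueira, Bendersky and Moron \cite{CFBM}.

\medskip
\noindent{\bf Remark 3.} A stack cannot be allowed in (iii), as one
sees from the compressor of Carton and Perifel \cite{CP}. Take $q=7$.
Their automaton pops its top symbol if it equals the letter read, and
pushes that letter otherwise. Their normal sequence is a concatenation
of palindromes of even length. After each palindrome the stack is
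empty, so exactly half of the letters read have matched the top symbol.
Let $S_a$ select whenever the top symbol is $a$. If $x_n=a$, then $S_a$
selects position $n$ or position $n+1$, so (\ref{dens}) holds. If all
the $S_a$ selected normal sequences, the proportion of matches would be
at most $1/q+o(1)$. Hence one of them does not preserve normality.

\section{Single rules admit no Borel criterion}\label{secsingle}

An isolated rule may preserve normality without being locally
predictable, for instance because it never satisfies (\ref{dens}). We
now show that no Borel condition can take the place of (\ref{lp}) for
single rules. The rules used in the proof select at least every other
letter, so the results hold equally if (\ref{dens}) is dropped and
every infinite selected sequence is required to be normal.

Throughout this section $A=\{0,1\}$, and the set of all rules carries
the product topology of $\{0,1\}^{A^*}$. We use the fact that the trees
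on the nonnegative integers which have no infinite branch form a
complete coanalytic set, and in particular a set which is not analytic
(Kechris \cite{Kechris}, Theorem 27.1).

\begin{theorem}\label{Th3}
The set of binary rules which preserve normality and the set of locally
predictable binary rules are both complete coanalytic. No analytic set
contains the second set and is contained in the first.
\end{theorem}

\proofstart
Each of the two sets is defined by requiring a Borel condition on
$(S,x)$ for all $x$, so both are coanalytic. For the rest we build a
rule which reads a sparse message from its input, and which is willing
to omit letters only while the message is acceptable.

Write the input as $x=u_1v_1u_2v_2\dots$, and put
\[
W_n=\sum_{i=1}^n(2u_i-1),\qquad \lambda_j=\min\{n:W_n=-j\},\quad j\ge1.
\]
The {\em message} is $v_{\lambda_1}v_{\lambda_2}\dots$, and $\sigma_n$
denotes the part of it with $\lambda_j<n$. Given two sets of words
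$E,R\subseteq A^*$, let $S(E,R)$ be the rule which selects every $u_n$,
and which omits $v_n$ if and only if all of the following hold:
\begin{itemize}
\item[(a)] $W_i\le0$ for all $i<n$;
\item[(b)] no prefix of $\sigma_n$ is in $E$, and $\sigma_n\in R$;
\item[(c)] $n$ is even and $v_{n/2}=0$.
\end{itemize}
These conditions involve only letters which precede $v_n$. Call an
infinite binary sequence {\em admissible} if it has no prefix in $E$
and infinitely many prefixes in $R$. We prove that
\begin{equation}\label{dich}
\parbox{0.84\textwidth}{if there is no admissible sequence, then
$S(E,R)$ is locally predictable; if there is one, then $S(E,R)$ does
not preserve normality.}
\end{equation}

Suppose that infinitely many letters are omitted from a normal $x$. By
(a), $W_n\le0$ for all $n$. Since $x$ contains arbitrarily long runs of
zeros, $\inf_nW_n=-\infty$. The message is therefore infinite, and by
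(b) it is admissible. So if there is no admissible sequence, then
$\theta_n=1$ eventually for every normal $x$, and (\ref{lp}) holds.

Now let $c=c_1c_2\dots$ be admissible. We construct a normal $x$ with
message $c$, beginning with $u$. For $j\ge2$ let
$k_j=\lfloor\log_2j\rfloor$ and $a_j=2^{k_j-1}$, so that $2a_j\le j$.
Let $b_j$ be a de Bruijn word of order $k_j$. It has $a_j$ zeros and
$a_j$ ones, and every word of length $\ell\le k_j$ occurs in it
cyclically $2^{k_j-\ell}$ times. Put
\[
u=00\,g_2g_3\dots,\qquad g_j=1^{a_j}\,(b_j)^{r_j}\,0^{a_j+1},
\]
where exponents denote repetition. During $g_j$ the walk starts at
$-j$, stays in $[-j,0]$ until the last step, and ends at $-j-1$. Thus
(a) always holds and $g_j$ occupies the positions
$(\lambda_j,\lambda_{j+1}]$. Choose $r_j$ so large that
$\lambda_{j+1}\ge4\lambda_j$. Then only $O(\log N)$ of the $\lambda_j$
are at most $N$.

Fix a word of length $\ell$. If $k_j\ge\ell$, the number of its
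occurrences in any prefix of $g_j$ differs by $O(j)$ from $2^{-\ell}$
times the length of that prefix. Hence it occurs
$2^{-\ell}N+O(\log^2N)$ times in $u_1^N$, and $u$ is normal.

For $v$ we use the idea of a normal sequence whose $2n$th term repeats
the $n$th, which is due to Becher, Carton and Heiber \cite{BCH2}. Let
$\xi_1,\xi_3,\xi_5,\dots$ be independent fair bits and put
$\xi_{2n}=\xi_n$. Fix two words $w,w'$ of length $\ell$ and let
\[
J_N=\#\{n\le N:\ u_{n+1}^{n+\ell}=w,\ \xi_{n+1}^{n+\ell}=w'\}.
\]
For $n\ge\ell$ the integers $n+1,\dots,n+\ell$ have distinct odd parts,
so $\xi_{n+1}^{n+\ell}$ is uniformly distributed. Therefore the mean of
$J_N$ is $4^{-\ell}N+o(N)$. The blocks at $n$ and $n'$ are independent
unless $n+i$ and $n'+i'$ have the same odd part for some
$1\le i,i'\le\ell$. For each $n$ this happens for $O(\log N)$ values
$n'\le N$, so the variance of $J_N$ is $O(N\log N)$. By Chebyshev's
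inequality and the Borel--Cantelli lemma, $J_N/N\to4^{-\ell}$ almost
surely along the squares, and by monotonicity along all $N$.

Fix a realization for which this holds for all $w,w'$. Put
$v_{\lambda_j}=c_j$, and $v_n=\xi_n$ for all other $n$. The change
affects a set of density zero, so the sequence of pairs $(u_n,v_n)$ is
normal. Every binary word then has the correct frequency in $x$, both
at the odd and at the even positions. Thus $x$ is normal, and its
message is $c$.

An omitted letter $v_n$ equals $v_{n/2}=0$ unless $n$ or $n/2$ is one
of the $\lambda_j$. So only $O(\log N)$ ones are omitted from
$x_1^{2N}$. Take one of the infinitely many $j\ge2$ with $c_1^j\in R$,
and let $N=\lambda_{j+1}$. For $\lambda_j<n\le N$ we have
$\sigma_n=c_1^j$, so (a) and (b) hold. Since $v$ is normal, (c) holds
for
\[
\frac{\lambda_{j+1}-\lambda_j}{4}+o(N)\ \ge\ \frac{3N}{16}+o(N)
\]
of these $n$. Among the letters selected from $x_1^{2N}$, the ones
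therefore outnumber the zeros by at least $3N/16+o(N)$. The selected
sequence is not normal, although (\ref{dens}) holds. This proves
(\ref{dich}).

Finally, let ${\cal T}$ be a tree on the nonnegative integers. Code a
nonempty finite sequence $(n_1,\dots,n_j)$ by the word
$0^{n_1}1\dots0^{n_j}1$. Let $R$ be the set of all codes, and let $E$
be the set of codes of sequences which are not in ${\cal T}$.
Admissible sequences correspond exactly to infinite branches of
${\cal T}$. The map ${\cal T}\mapsto S(E,R)$ is continuous, because
membership of a given word depends on finitely many nodes. By
(\ref{dich}) and Theorem \ref{Th1}, any set of rules which contains the
locally predictable ones and is contained in the normality preserving
ones has as its preimage the set of trees without infinite branches.
All assertions of the theorem follow.
\proofend

The same construction applies to rules with a finite description. We
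use the following result, proved in Harel \cite{Harel}. It is
$\Sigma^1_1$-complete to decide whether a given nondeterministic Turing
machine, started on a blank tape, has an infinite computation which
enters the initial state infinitely often. Call such a computation {\em
recurring}.

\begin{theorem}\label{Th4}
The set of context-free grammars over $\{0,1\}$ whose language
preserves normality is $\Pi^1_1$-complete. So is the set of those whose
language is locally predictable.
\end{theorem}

\proofstart
Membership in a context-free language is decidable uniformly in the
grammar. Both properties thus require an arithmetical condition for all
$x$, and both sets are $\Pi^1_1$.

We first check that if $E$ is context-free and $R$ is regular, then a
grammar for $S(E,R)$ can be computed. This language is the union of the
words of even length and of the words $u_1v_1\dots v_{n-1}u_n$ for
which (a), (b) or (c) fails. Failure of (a) is recognized with one
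counter. Condition (c) says that the length of the word is $3$ modulo
$4$ and that its middle letter is $0$, so its failure is context-free.

Failure of (b) says that $\sigma_n$ belongs to the context-free
language $EA^*\cup(A^*\setminus R)$. Simulate a pushdown automaton for
this language, and keep the number $W_i-\min_{0\le i'\le i}W_{i'}$ in
unary on top of its stack. The index $i$ is one of the $\lambda_j$
exactly when $u_i=0$ is read while this number is zero. At that moment
the simulated stack is exposed, and $v_i$ is passed to the simulated
automaton. At the end of the input the unary number is discarded and
the simulation is completed. Hence failure of (b) is context-free too.

Now let a nondeterministic Turing machine be given, with a one-sided
tape. We obtain $E$ from the invalid computations of Hartmanis
\cite{Hart}. Let the configuration $C_i$ after $i$ steps list the first
$i+1$ cells, the scanned cell being written as a {\em head symbol}
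which also shows the state. Write an infinite computation as
\[
C_0\,\#\,\widetilde C_1\,\#\,C_2\,\#\,\widetilde C_3\,\#\dots,
\]
where the tilde denotes reversal. Let $E_0$ consist of the words having
two head symbols with no $\#$ between them, and of the words ending in
$\#$ in which the first segment is not $C_0$, or some segment is not a
configuration, or some segment is not a successor of the preceding one.

Only the last of these conditions is not regular. To test it, a
pushdown automaton guesses the faulty pair of segments and pushes the
first. It pops this segment while reading the second, allowing for the
one new cell, so that corresponding cells are seen together. The finite
control can then decide whether the second segment is a successor of
the first. Thus $E_0$ is context-free.

Let $R_0$ be the regular set of words ending with a head symbol which
shows the initial state. An infinite word with no prefix in $E_0$ and
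infinitely many prefixes in $R_0$ contains infinitely many symbols
$\#$, and so it is a recurring computation. Conversely, every recurring
computation is such a word.

Encode the symbols by binary blocks of one fixed length. Let $R$ be the
encoding of $R_0$. Let $E$ be the encoding of $E_0$, together with all
strings of blocks which contain an unused block. An admissible sequence
exists if and only if the machine has a recurring computation. By
(\ref{dich}) and Theorem \ref{Th1}, the absence of a recurring
computation is equivalent to each of the two properties of $S(E,R)$ in
the theorem.
\proofend

\noindent{\bf Remark 4.} The pushdown automata in this proof are
nondeterministic. By Remark 3, deterministic context-free rules need
not preserve normality. We do not know whether preservation is
decidable for them.

\end{document}
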